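\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Ah}{\hat{\mathcal A}}
\newcommand{\Lh}{\hat{\mathcal L}}
\newcommand{\FF}{\mathcal F}
\newcommand{\wK}{\widetilde K}
\newcommand{\wKO}{\widetilde{KO}}
\newcommand{\wKR}{\widetilde{KR}}
\begin{document}

\title{Torsion in the anomalous couplings of O-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the RR charge of O-planes as an integral K-theory class by factorizing mod $k$ indices on the annulus and the M\"obius strip. We consider Type II orientifolds of a smooth compact manifold of dimension $n\le 8$, with a $B$-field described by a vector bundle. The charge is always a fixed power of two times that of one complex brane together with its image. In four or more dimensions, O-planes therefore carry no $\Z_2$-valued charge. For O5, O6 and O7/O3-planes in a six-manifold, and in particular in any Calabi-Yau threefold, we write the exact class in terms of D-branes on the fixed locus. We also show that an orientifold without O-planes can have a torsion tadpole, and we find its maximal order.
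\end{abstract}

\section{Introduction}

The Wess-Zumino coupling of an O$p^\mp$-plane to the Ramond-Ramond (RR) potentials is known to be
\begin{equation}
S=\mp\,2^{p-4}\,T_p\int C\wedge\sqrt{\Lh(R_T/4)/\Lh(R_N/4)}
\label{WZ}
\end{equation}
where $T_p$ is the charge of a D$p$-brane and $\Lh$ is the Hirzebruch polynomial, evaluated on the tangent and normal curvatures. The first curvature correction was found in \cite{djm}. The complete expression was extracted by Morales, Scrucca and Serone \cite{mss} from one-loop amplitudes in the odd spin structure; see also \cite{checks}.

Since it is written with differential forms, (\ref{WZ}) sees the charge only in real cohomology. D-brane charges take values in KR-theory \cite{kth}, which usually contains 2-torsion, and an uncancelled torsion charge makes a vacuum inconsistent \cite{ura}. To impose the full tadpole condition one needs the class $\mu$ to which the D-branes must add up, $-\mu$ being the charge of the O-planes. Already for the torus $T^6$ with 64 O3$^-$-planes the group of charges is $\Z^{16}\oplus\Z_2^{21}$, so that $2^{21}$ classes are compatible with (\ref{WZ}).

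Several results go beyond (\ref{WZ}). In Type I theory, Freed and Hopkins identified $\mu$ with the center of a quadratic form on KO-theory \cite{freed}. For compact spaces of dimension at most seven this gives the familiar conditions on the gauge bundle. Their approach has been developed further in \cite{htz}. Distler, Freed and Moore \cite{dfm} extended the definition to all orientifolds and computed $\mu$ after inverting 2, in which case it localizes on the fixed locus and reproduces (\ref{WZ}).\footnote{A formula over the integers was announced in the talk \cite{dis}. The longer account of that work has not been published (see \cite{htz}), and we have not seen it.} Inverting 2, however, discards precisely the $\Z_2$ charges. In Gepner models the D-branes must add up to four times the crosscap \cite{bh}, but this is a statement about RR ground states, which are again blind to torsion. In practice, the discrete conditions are obtained case by case from probe branes \cite{ura,probes}.

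The aim of this work is to compute $\mu$ without inverting 2. We take space-time to be $\R^{10-n}\times Y$, with $Y$ compact and smooth and with an involution $\sigma$, and we use the definition of $\mu$ as a center. We shall show that for $n\le 8$
\begin{equation}
\mu=2^{\lfloor (8-n)/2\rfloor}\; r(\Theta)
\label{main}
\end{equation}
Here $\Theta$ is an integral class in the \emph{complex} K-theory of $Y$, whose Chern character is fixed by (\ref{WZ}), and $r$ adds to a brane its orientifold image. If complex K-theory has no torsion, (\ref{WZ}) and (\ref{main}) determine $\mu$ completely, however large the torsion of KR-theory is. For $n\le6$, (\ref{main}) shows that $\mu$ is divisible by two in every case. Any $\Z_2$-valued charge then vanishes on the O-planes, and has to cancel among the D-branes alone.

For $n=6$ and $\sigma\neq1$ we obtain $\mu$ explicitly, with no assumption on the torsion of $Y$:
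\begin{equation}
\mu=\begin{cases}
r\big([F,L]+\nu\,[\pt]\big) & \text{O5-planes on } F\\
r\big([F,L\oplus L^*]\big) & \text{O6-planes on } F\\
r\big([D,E\oplus E^*]+\nu\,[\pt]\big) & \text{O7-planes on } D\text{, and O3-planes}
\end{cases}
\label{cy}
\end{equation}
The symbol $[F,L]$ denotes a D-brane on $F$ with Chan-Paton class $L$. The classes $L$ and $E$ are arbitrary, of rank one and two respectively, and $\nu$ is an integer given below by a curvature integral.

Formulas of this kind cannot hold in general. When $\sigma$ has no fixed points we find
\begin{equation}
\mu=0\quad(n\le5)\,,\qquad 2^{\,n-5}\mu=0\quad(n=6,7,8)
\label{free}
\end{equation}
and in each of the last three dimensions we construct an example in which the order of $\mu$ is exactly $2^{n-5}$. Such a background has an RR tadpole although it contains no O-plane.

The paper is organized as follows. Section two defines the annulus and M\"obius strip indices and the tadpole condition, which is our only physical input. In section three we factorize these indices and prove (\ref{main}). Sections four and five contain the proofs of (\ref{cy}) and (\ref{free}). In section six we compare with known tadpole conditions, and in the last section we discuss what remains open. Two facts about real K-theory are collected in an appendix.

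\section{Annulus and M\"obius strip}

\subsection{The background}

Let $Y$ be closed, connected and oriented, of dimension $n\le8$. We write $F$ for a component of the fixed locus of $\sigma$, $N$ for its normal bundle and $q=9-p$ for its codimension. The sign representation of $\Z_2$ is denoted by $\epsilon$.

The species of the O-planes and the $B$-field are specified by an oriented real vector bundle $\pi:V\to Y$ of rank $v$, to which $\sigma$ lifts as an involution, together with a $\Z_2$-equivariant spin structure on
\begin{equation}
TY+V-\epsilon V
\label{spin}
\end{equation}
This is the twisted spin structure of \cite{dfm}, for twistings that come from vector bundles. The trivial bundles of ranks $q$ and $q+4$ describe O$p^-$ and O$p^+$-planes. A complex line bundle describes the half-integral field $B=c_1/2$, and both species may be present at once.

Set $\delta=0$ or $1$ according to whether $\sigma$ preserves or reverses the orientation of $V$. At a fixed point, let $v_\pm$ be the dimensions of the two eigenspaces in $V$. Then $\sigma$ has $q+v_--v_+$ eigenvalues $-1$ on (\ref{spin}). This number must be a multiple of 4 for the lift to spinors to be an involution; it is $0$ mod 8 for O$p^-$ and $4$ mod 8 for O$p^+$. Hence all components satisfy
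\begin{equation}
q\equiv\tau \pmod 4\,,\qquad \tau=v+2\delta \bmod 4
\end{equation}
We call $\tau$ the type of the orientifold. It is defined also when there are no fixed points.

Let $Y^V$ be the Thom space of $V$. Families of D-branes parametrized by a finite pointed complex $S$, on which $\sigma$ acts trivially, are classified by
\begin{equation}
KR_V(S)=\wKR(Y^V\wedge S)\,,\qquad K_V(S)=\wK(Y^V\wedge S)
\end{equation}
in the orientifold and in its Type II parent respectively. For $S=S^0$ we write simply $KR_V$ and $K_V$. The map $c:KR_V\to K_V$ forgets the Real structure, and $r:K_V\to KR_V$ sends $x$ to $x\oplus\sigma^*\bar x$. We use the same letters for the corresponding maps between $KO$ and $K$.

\subsection{Open string indices}

In the odd spin structure the annulus and the M\"obius strip are indices \cite{mss,bh}. We need them for families, with values in K-theory. The two ends of a massless string stretched between a brane and the image of another one range over
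\begin{equation}
X=\{(\xi,\xi')\in V\times V:\ \pi(\xi')=\sigma\pi(\xi)\}
\end{equation}
On $X$ there is the linear involution $\Omega$ that exchanges $\xi$ and $\xi'$, and the Real structure $\sigma\times\sigma$. Identify $X$ with $V\oplus V$ by $(\xi,\sigma\xi')$ and pass to the sum and difference of the two coordinates. One finds
\begin{equation}
TX=(TY+V-\epsilon V)+\epsilon V\otimes\C
\label{TX}
\end{equation}
where $\Omega$ acts linearly on the last term, and the product of the two involutions acts on it by complex conjugation. The first term is equivariantly spin and the second is a Real bundle. By the equivariant Thom isomorphisms \cite{atiyah}, $X$ therefore has an index map $\Ind$ of degree $-n$.

For $x\in KR_V$ and $a\in KR_V(S)$, the annulus index is
\begin{equation}
Z_A(x,a)=\Ind(x\boxtimes a)\ \in\ \wKO^{-n}(S)
\end{equation}
For the strings with both ends on $a$ we use Atiyah's external square $a\boxtimes a$, which is equivariant under the exchange of the two factors \cite{atiyah}. Its index lies in $\wKO^{-n}_{\Z_2}(S\wedge S)$, and we restrict it along the diagonal $\Delta:S\to S\wedge S$:
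\begin{equation}
Z_M(a)=\Delta^*\Ind(a\boxtimes a)=Z_M^+(a)+\epsilon\,Z_M^-(a)\,,\qquad Z_M^\pm(a)\in\wKO^{-n}(S)
\end{equation}
The M\"obius strip is the character $Z_M^+-Z_M^-$. The fermions that survive the orientifold projection are counted by $Z_M^-$, which is the quadratic function of \cite{dfm}. In Type I theory it is the index in the antisymmetric representation.

The same definitions in complex K-theory give indices that we call $\langle x,a\rangle$ and $Z_M^c(a)$. All the constructions commute with $c$, and Frobenius reciprocity gives
\begin{equation}
Z_A(r(x),a)=r\,\langle x,c(a)\rangle\,,\qquad x\in K_V
\label{frob}
\end{equation}

\subsection{The tadpole condition}

A D-brane probe is anomalous unless the tadpoles cancel \cite{ura}. Its local anomalies are measured by families over the sphere $S^{12-n}$. To include global anomalies in the manner of \cite{en}, we use the Moore spaces
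\begin{equation}
P_k^m=S^{m-1}\cup_k e^m\,,\qquad m\ge2
\end{equation}
obtained by attaching an $m$-cell along a map of degree $k$. We have $\wKO^{-n}(P_k^{12-n})=\Z_k$, and $\wK^{-n}(P_k^m)=\Z_k$ when $n+m$ is even. For $m=12-n$ the map $r$ identifies these two groups, since $r:\pi_{12}K\to\pi_{12}KO$ is an isomorphism.

The anomaly of a probe $a$ in the presence of D-branes of total charge $x$ is $Z_A(x,a)+Z_M^-(a)$. We accordingly define $\mu\in KR_V$ by
\begin{equation}
Z_A(\mu,a)+Z_M^-(a)=0\qquad\text{for all } k \text{ and all } a\in KR_V(P_k^{12-n})
\label{def}
\end{equation}
The left-hand side is the variation of the quadratic function between $\mu$ and $\mu+a$. Thus (\ref{def}) is the characterization of the background charge as a center \cite{w5,freed,dfm}, written with mod $k$ indices. One may also regard $a$ as a flat RR potential with $\Z_k$ holonomies. Then $-Z_A(\mu,a)/k$ is the Wess-Zumino action of the O-planes, evaluated on potentials that need not be differential forms.

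The annulus pairing is perfect, as we recall in the appendix, so that (\ref{def}) has at most one solution. We now construct it.

\section{Factorization}

\subsection{Complex indices}

Let $m\ge2$ with $n+m$ even, and let $S$ be $S^m$ or $P_k^m$. Expanding the external square of a sum gives
\begin{equation}
Z^c_M(a+a')=Z^c_M(a)+Z^c_M(a')+(1+\epsilon)\,\Delta^*\Ind(a\boxtimes a')
\end{equation}
where the last index is not equivariant. Likewise, the sum of the two components of $Z^c_M(a)$ is the non-equivariant class $\Delta^*\Ind(a\boxtimes a)$.

Both these terms vanish. Indeed, $\Delta$ is null-homotopic by connectivity, except when $S=P_k^2$. In that case it factors through the bottom cell $S^2\subset S\wedge S$, and restriction to this cell is zero because $\wK^*(S\wedge S)$ is finite while $\wK^*(S^2)$ has no torsion.

Hence $Z_M^c$ is additive and proportional to $1-\epsilon$. It is also natural in $S$. By duality (see the appendix) there is a unique class $\Theta_m\in K_V$ such that
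\begin{equation}
Z_M^c(a)=(1-\epsilon)\,\langle\Theta_m,a\rangle
\label{theta}
\end{equation}
for all $a$ in $K_V(S^m)$ or $K_V(P_k^m)$. This is the factorization of the complex M\"obius strip into a boundary and a crosscap.

The dependence on $m$ is simple. Let $\beta\in\wK(S^2)$ be the Bott class, that is, the Thom class of $\C$. Under the exchange of factors $\C\times\C=\C\oplus\epsilon\C$, so that
\begin{equation}
\beta\boxtimes\beta=\beta\,u\,,\qquad u|_0=1-\epsilon\,,\qquad \bar u=-\epsilon u
\label{bott}
\end{equation}
where $u$ is the Thom class of $\epsilon\C$. Therefore $Z_M^c(\beta a)=(1-\epsilon)\beta Z_M^c(a)$. Since $(1-\epsilon)^2=2(1-\epsilon)$, we get
\begin{equation}
\Theta_{m+2}=2\,\Theta_m
\label{double}
\end{equation}
We define $\Theta=\Theta_2$ for $n$ even and $\Theta=\Theta_3$ for $n$ odd.

\subsection{Curvature expansion}

For $a\in K_V(S^m)$, the integer $2\langle\Theta_m,a\rangle$ is the character of an equivariant index, and is given by the fixed point formula \cite{as}. The fixed set of $\Omega$ in $X$ consists of the total spaces $V|_F$, with normal bundles $N\oplus V$. On it the character of $a\boxtimes a$ is the Adams operation $\psi^2a$. Thus
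\begin{equation}
2\langle\Theta_m,a\rangle=\sum_F\int_{V|_F\times\R^m}
\frac{\ch(\psi^2a)\,\Ah(TF\oplus V)}{2^{(q+v)/2}\prod_j\cosh(y_j/2)}
\label{lef}
\end{equation}
where $y_j$ are the Chern roots of $N\oplus V$. The lift of $\Omega$ to spinors orients each $F$, and we have absorbed the signs in these orientations. For an isolated point the orientation is a sign.

The operation $\psi^2$ multiplies $\ch_j$ by $2^j$. We can therefore remove it, provided we halve all the roots and multiply by $2^{(n-q+v+m)/2}$. Define $\mathcal C(W)=\prod\cosh(x/4)$, the product being over the roots of a real bundle $W$. The elementary identities
\begin{equation}
\Ah(W/2)=\Ah(W)\,\mathcal C(W)\,,\qquad \Lh(W/4)=\Ah(W)\,\mathcal C(W)^2
\label{trig}
\end{equation}
show that the factors $\mathcal C(V)$ cancel, and we obtain
\begin{equation}
\langle\Theta_m,a\rangle=\sum_F2^{\frac{n+m}2-1-q}\int_F\ch_V(a)\,\Ah(TF)\,\frac{\mathcal C(TF)}{\mathcal C(N)}
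\label{derham}
\end{equation}
Here $\ch_V(a)$ is the integral of $\ch(a)\Ah(V)$ over the fibres of $V\times\R^m\to Y$. This formula fixes $\Theta_m$ up to the torsion of $K_V$.

For $m=10-n$ the prefactor is $2^{p-5}$. Moreover, by (\ref{trig}),
\begin{equation}
\Ah(TF)\,\frac{\mathcal C(TF)}{\mathcal C(N)}=\sqrt{\Ah(TY)}\,\sqrt{\frac{\Lh(TF/4)}{\Lh(N/4)}}
\end{equation}
With the usual identification of $C$ with $\ch_V(a)\sqrt{\Ah(TY)}$, the brane $\Theta_{10-n}$ and its image thus cancel the coupling (\ref{WZ}), including its normal bundle part.

\subsection{Real indices}

It remains to show that they cancel the torsion as well. This cannot be deduced by complexifying (\ref{def}), because $c:\pi_{12}KO\to\pi_{12}K$ is multiplication by two and loses information mod $k$. We use instead two of the flat directions.

Since $n\le8$, we can write $S=P_k^{12-n}=S^2\wedge P$ with $P=P_k^{10-n}$. Let $S^{2\epsilon}$ be the one-point compactification of $\epsilon\C$. Then $S^2\wedge S^2=S^{2\epsilon}\wedge S^2$ equivariantly, and the diagonal factors as
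\begin{equation}
S\xrightarrow{\ j\ }S^{2\epsilon}\wedge S\longrightarrow S\wedge S
\end{equation}
where $j$ includes the origin and the second map is the diagonal on $P$. Given $a\in KR_V(S)$, let
\begin{equation}
z\in\wKO^{-n}_{\Z_2}(S^{2\epsilon}\wedge S)
\end{equation}
be the pull-back of $\Ind(a\boxtimes a)$, so that $Z_M(a)=j^*z$.

The point is that this real group is a complex K-group. As shown in the appendix, each of its elements has the form $z=r(uy)$ for a unique $y\in\wK^{-n}(S)$. From (\ref{bott}) we then have
\begin{equation}
c(z)=u\,(y-\epsilon\bar y)\,,\qquad j^*z=(1-\epsilon)\,r(y)
\label{zy}
\end{equation}
In particular $y$ can be read off from $c(z)$, and no information is lost by complexifying at this stage.

Write $c(a)=\beta a'$ with $a'\in K_V(P)$. By (\ref{bott}) and (\ref{theta}),
\begin{equation}
c(z)=u\,\beta\,Z_M^c(a')=u\,(1-\epsilon)\,\langle\Theta_{10-n},c(a)\rangle
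\end{equation}
Since $u$ and $\epsilon u$ form a basis over $\wK^*(S)$, comparison with (\ref{zy}) gives $y=\langle\Theta_{10-n},c(a)\rangle$. Using (\ref{frob}) we conclude that
\begin{equation}
Z_M(a)=(1-\epsilon)\,Z_A\big(r(\Theta_{10-n}),a\big)
\end{equation}
The coefficient of $\epsilon$ in this equation is (\ref{def}), with
\begin{equation}
\mu=r(\Theta_{10-n})
\label{mu}
\end{equation}
Together with (\ref{double}), this proves (\ref{main}).

\section{Localization on the fixed locus}

When $K_V$ has torsion, (\ref{derham}) does not fix $\Theta_m$. We shall determine its leading term by a dimension count and the next one by a symmetry. For $n=6$ this will be enough.

Let $\FF_s\subset K_V$ consist of the classes that pair trivially with every $a\in K_V(P_k^m)$ vanishing over the $s$-skeleton of $Y$. These are the charges of branes of internal dimension at most $s$. One has $\FF_s=\FF_{s-1}$ unless $s+v\equiv n$ mod 2, and $\FF_{-1}=0$. For $v\equiv n$ the group $\FF_0$ is infinite cyclic, generated by the point brane $[\pt]$.

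A Chan-Paton class $E$ on $F$ is a virtual bundle twisted by $TF\oplus V$, that is, an element of the K-homology of $F^V$. It defines a Dirac operator on $V|_F$, and $[F,E]\in K_V$ is the class whose pairing with $a$ is the index of this operator coupled to $a|_F$. For $a\in K_V(S^m)$,
\begin{equation}
\langle[F,E],a\rangle=\int_F\ch_V(a)\,\ch(E)\,\Ah(TF)
\label{brane}
\end{equation}
Classes of rank one are given by spin$^c$ structures on $TF\oplus V$ \cite{fw}. For $\dim F\le4$, the only obstruction to a class of rank $l$ in the Atiyah-Hirzebruch spectral sequence is $l\,W_3(TF\oplus V)$. It vanishes for $l=2$. It also vanishes for $l=1$ when $\dim F\le3$, since $H^3(F;\Z)$ then has no torsion.

\subsection{The leading term}

Suppose that $s\geq1$ satisfies
\begin{equation}
s+v\equiv n \pmod 2\,,\qquad s\ge\dim F\ \text{ for all }F\,,\qquad 2s+m>n
\label{hyp}
\end{equation}
Let $F_s$ be the union, possibly empty, of the components of dimension $s$. Let $E$ be a Chan-Paton class on $F_s$ of rank $2^{(n+m)/2-1-q}$, with $q=n-s$. We claim that
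\begin{equation}
\Theta_m-[F_s,E]\in\FF_{s-2}
\label{lead}
\end{equation}

To prove this, take $a\in K_V(P_k^m)$ vanishing over the $(s-1)$-skeleton, and put $t=s+v+m$, which is even. The class $a$ comes from a quotient of $Y^V\wedge P_k^m$ whose cells have dimension at least $t-1$. Since odd spheres have no reduced K-theory, we may collapse the $(t-1)$-cells too. Thus $a=f^*\iota$, where $f$ maps to a finite $(t-1)$-connected complex $\mathcal B$. The restriction of $a\boxtimes a$ to the diagonal of $P_k^m$ is then the pull-back of $\iota\boxtimes\iota$ under an equivariant map
\begin{equation}
g:\ X^+\wedge P_k^m\longrightarrow\mathcal B\wedge\mathcal B
\end{equation}
where $X^+$ is the one-point compactification of $X$.

Consider $g$ on the subcomplex $X^+\wedge S^{m-1}$. Its fixed set has dimension at most $t-1$, and is mapped to the fixed set $\mathcal B$ of the target, which is $(t-1)$-connected. The whole subcomplex has dimension $n+2v+m-1<2t$, and $\mathcal B\wedge\mathcal B$ is $(2t-1)$-connected. Proceeding cell by cell, first on the fixed set and then on the free cells, we see that $g$ is equivariantly null-homotopic on this subcomplex. It therefore factors, up to equivariant homotopy, through a map
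\begin{equation}
h:\ X^+\wedge S^m\longrightarrow\mathcal B\wedge\mathcal B
\end{equation}
Consequently $Z_M^c(a)$ is the reduction mod $k$ of an \emph{integral} index, that of $h^*(\iota\boxtimes\iota)$.

By the last inequality in (\ref{hyp}) we have $n+2v+m<2t$, so $h$ is null-homotopic if equivariance is ignored. The integral index thus has the form $(1-\epsilon)I$, and $2I$ is its character. On the fixed set, $h$ is a map $h_0$ into $\mathcal B$. The class $\tilde a=h_0^*\iota$ is an integral lift of $a$ over the fixed locus, and the character of $h^*(\iota\boxtimes\iota)$ there is $\psi^2\tilde a$. Hence $I$ is given by the right-hand side of (\ref{derham}), with $\tilde a$ in place of $a$.

The Chern character of $\tilde a$ starts in degree $t$. Only $F_s$ contributes, and all curvature terms drop out. By (\ref{brane}) we find that $I$ is the index on $F_s$ of $E$ coupled to $\tilde a$. Reducing mod $k$ gives $\langle\Theta_m,a\rangle=\langle[F_s,E],a\rangle$. The difference in (\ref{lead}) therefore lies in $\FF_{s-1}=\FF_{s-2}$, as claimed.

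\subsection{Charge conjugation}

Define an involution of $K_V$ by
\begin{equation}
\langle x^*,a\rangle=(-1)^{\frac{n+m}2+\delta}\,\langle x,\bar a\rangle
\end{equation}
where the bar denotes complex conjugation, with no action on $Y$. Over an $s$-cell, conjugation multiplies $a$ by $(-1)^{(s+v+m)/2}$. It follows that
\begin{equation}
x^*=(-1)^{(s-n+\tau)/2}\,x\qquad\text{in }\FF_s/\FF_{s-2}
\label{sign}
\end{equation}
The same definition on $F$ gives $[F,E]^*=[F,E^*]$, where $E^*$ is the conjugate Chan-Paton class, with $\ch_j(E^*)=(-1)^j\ch_j(E)$.

Consider now the effect of conjugation on the orientation defined by (\ref{TX}). The Thom class of the spin bundle is real. That of $\epsilon V\otimes\C$ is multiplied by $(-1)^v\det(\epsilon V)=(-1)^v\epsilon^{v+\delta}$, which acts as $(-1)^\delta$ on multiples of $1-\epsilon$. Finally, conjugation acts as $(-1)^{(n+m)/2}$ on the group in which the index lies. Altogether $Z_M^c(\bar a)=(-1)^{(n+m)/2+\delta}Z_M^c(a)$, that is,
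\begin{equation}
\Theta_m^*=\Theta_m
\label{self}
\end{equation}

\subsection{O5, O6 and O7/O3-planes}

We now set $n=6$, so that $\mu=r(\Theta_4)$ and, by (\ref{double}) and (\ref{self}),
\begin{equation}
\Theta_4=\Theta_2+\Theta_2^*
\label{sum}
\end{equation}
In each case below, $F$ or $D$ denotes the union of the relevant components, and may be empty.

For $\tau=0$ and $\sigma\ne1$, the fixed locus $F$ is a union of surfaces. We apply (\ref{lead}) with $m=4$ and $s=2$, for which the required rank is one. For any $L$ of rank one we get $\Theta_4-[F,L]\in\FF_0$. Since $\FF_0$ has no torsion, the remainder is fixed by (\ref{derham}) and (\ref{brane}):
\begin{equation}
\Theta_4=[F,L]+\nu\,[\pt]\,,\qquad \nu=-\int_F\ch_1(L)
\end{equation}

For $\tau=3$, the fixed locus $F$ is a three-manifold. We apply (\ref{lead}) with $m=2$ and $s=3$, where the rank is again one. This gives $\Theta_2=[F,L]+x$ with $x\in\FF_1$. By (\ref{sign}) we have $x^*=-x$, so the unknown class cancels in (\ref{sum}):
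\begin{equation}
\Theta_4=[F,L\oplus L^*]
\end{equation}

For $\tau=2$, the fixed locus consists of a four-manifold $D$ and of isolated points. We apply (\ref{lead}) with $m=2$ and $s=4$, where the rank is two. This gives $\Theta_2=[D,E]+x$ with $x\in\FF_2$, and (\ref{sign}) implies $x+x^*\in\FF_0$. As in the first case, the remainder is then fixed by (\ref{derham}):
\begin{align}
\Theta_4&=[D,E\oplus E^*]+\nu\,[\pt]\nonumber\\
\nu&=\int_D\Big(\frac{p_1(TD)-p_1(N)}8-2\,\ch_2(E)\Big)+\frac14\sum_{\rm O3}(\pm1)
\label{o7}
\end{align}
The signs are the orientations of the isolated points. This completes the proof of (\ref{cy}), and shows in passing that both expressions for $\nu$ are integers.

\section{Tadpoles without O-planes}

Suppose that $\sigma$ acts freely. By (\ref{derham}), $\Theta_m$ is then a torsion class. For $m\ge n$, the conditions (\ref{hyp}) hold with $s=1$ or $s=2$, depending on parity, so that $\Theta_m\in\FF_0$. As $\FF_0$ has no torsion, $\Theta_m=0$ for $m\ge n$. For $n\le5$ this applies to $m=10-n$. For $n=6,7,8$ it gives $2^{n-5}\Theta_{10-n}=\Theta_n=0$. In view of (\ref{mu}), this proves (\ref{free}).

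To see that the bound is attained, let $q=n-1$ be $5$, $6$ or $7$, and put $k=2^q$. We start from $Y_0=T^q\times S^1$, with $\sigma=-1$ on the torus and with $V$ trivial of rank $v=q-4$. The bundle (\ref{spin}) is the sum of $TS^1$ and of the constant representation $v+4\epsilon$. We give it the product spin structure, with the bounding one on $S^1$. There are $k$ fixed circles, which are all oriented in the same way by translation invariance.

Let $\Sigma$ be a two-sphere with $k$ holes. We remove the fixed circles by surgery and define
\begin{equation}
Y=\Big(T^q\setminus\bigsqcup_{k}B^q\Big)\times S^1\ \cup\ S^{q-1}\times\Sigma
\end{equation}
where $B^q$ denotes a small ball around a fixed point. The involution acts antipodally on $S^{q-1}$ and trivially on $\Sigma$, so it is free on $Y$. Attaching $B^q\times\Sigma$ to $Y_0\times[0,1]$ gives an equivariant bordism $U$ from $Y_0$ to $Y$. The spin structure extends over $U$, using on $\Sigma$ the one induced from $S^2$.

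The projection $Y_0\to S^1\subset P_k^2$ extends to an invariant map $U\to P_k^2$. Indeed, the product of the $k$ boundary loops of $\Sigma$ is trivial in $\pi_1(P_k^2)=\Z_k$. Next, since $1+v+12-n=8$, we have
\begin{equation}
\wKO(S^1\wedge S^v\wedge P_k^{12-n})=\wKO(P_k^8)=\Z_k
\end{equation}
The generator of this group extends to $P_k^2\wedge S^v\wedge P_k^{12-n}$, the obstruction being $k$ times the generator. Pulling the extension back to $U$ we obtain a probe $a$. By bordism invariance of the index, $Z_M^-(a)$ is the same on $Y$ and on $Y_0$.

On $Y_0$ the probe is the reduction of an integral class, pulled back from the generator of $\wKO(S^8)$. This generator complexifies to the generator of $\wK(S^8)$. By (\ref{mu}), (\ref{frob}) and (\ref{derham}), each fixed circle then contributes $\pm2^{4-q}$, with a common sign. Using (\ref{def}) on both manifolds we find
\begin{equation}
Z_A(\mu(Y),a)=Z_A(\mu(Y_0),a)=\pm16\ \in\ \Z_{2^q}
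\end{equation}
This element has order $2^{q-4}=2^{n-5}$, so that $\mu(Y)$ has exactly this order. The example with $n=6$ has type $\tau=1$, the only type missing from (\ref{cy}).

The mechanism is that the fractional flux around the removed O-planes is required by the anomalies of the probes, even after the planes are gone. This relation between fractional fluxes and anomalies was explained for flat O-planes in \cite{ty}, and M-theory on non-orientable manifolds has a similar obstruction \cite{mth}. We do not claim that $Y$ solves the equations of motion.

\section{Consistency with known tadpole conditions}

Consider first Type I theory, with $\sigma=1$ and $V=0$. If $Y$ is a point, $\Theta=1$ and (\ref{main}) gives $\mu=32$. For $n\le6$, $\mu$ is twice an oriented class. Its Stiefel-Whitney classes $w_1$ and $w_2$ therefore vanish, in agreement with \cite{freed}.

An eight-dimensional test is provided by $Y=\mathbb{HP}^2$, for which $p_1=2x$ and $p_2=7x^2$ in terms of the generator $x$ of $H^4$. From (\ref{derham}),
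\begin{equation}
\ch\,\Theta=16+\frac{p_1}2+\frac{p_1^2+4p_2}{384}=16+x+\frac{x^2}{12}
\end{equation}
Hence $\Theta=14+H$, where $H$ is the tautological quaternionic line bundle, and $\mu=28+r(H)$. The Pontrjagin classes of $\mu$ are $p_1'=2x$ and $p_2'=x^2$. Both Green-Schwarz polynomials, in the form given in \cite{htz}, then vanish:
\begin{equation}
\frac{p_1-p_1'}2=0\,,\qquad
\frac{3p_1^2-4p_2}{192}-\frac{p_1p_1'}{48}+\frac{p_1'^{\,2}-2p_2'}{12}=0
\end{equation}
Since $w_4(\mu)\ne0$ and $H^2(Y;\Z_2)=0$, this $\mu$ is not divisible by two. The divisibility found for $n\le6$ thus fails for $n=8$.

For $T^6$ with 64 O3$^-$-planes, (\ref{o7}) gives $\mu=16\,r[\pt]$. Among the $2^{21}$ classes mentioned in the introduction, this is the one carried by sixteen D3-branes and their images.

Finally, let $Y$ be a Calabi-Yau threefold with a holomorphic involution that reverses the holomorphic three-form. Take $V=\mathcal O(D)$, with $\sigma$ acting as $+1$ over $D$ and hence as $-1$ over the isolated points. The determinant of (\ref{spin}) is equivariantly trivial, which provides the spin structure. All the O-planes are of O$^-$ type, and $B=[D]/2$; this choice of $B$-field is also studied in \cite{jain}.

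The spinors on $X$ are now Dolbeault forms twisted by a square root of the canonical bundle, namely $\mathcal O(-D)$. If $D$ has its complex orientation, the isolated points therefore enter (\ref{o7}) with the sign $-1$. By adjunction $TD\oplus V$ is spin, and we can take $E$ to be twice the corresponding flux-free class $1$. Using $p_1(TD)-p_1(N)=-2c_2(TD)$ we obtain
\begin{equation}
\mu=4\,r[D,1]-\frac{\chi}4\;r[\pt]
\label{so8}
\end{equation}
where $\chi$ is the Euler characteristic of the whole fixed locus, and $-[\pt]$ is the supersymmetric D3-brane. This is the familiar configuration of $SO(8)$ stacks with $\chi/4$ mobile D3-branes, which is now seen to cancel all torsion charges too.

Moreover, pairing $\Theta_4=2\Theta_2$ with the Thom class of $V$ shows that $\chi$ must be a multiple of 8. The exchange of two coordinates on the Fermat quintic has $\chi=55+1=56$, and the covering involution of the double octic has $\chi=304$. Both satisfy this condition.

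\section{Discussion and conclusions}

The derivation of (\ref{WZ}) in \cite{mss} rests on the fact that the odd spin structure computes an index. We have seen that the same factorization, applied to mod $k$ indices of families, determines the charge over the integers. Two flat directions turn the real M\"obius strip index into a complex one, which gives (\ref{main}). Two further flat directions supply the factor of two that removes the remaining ambiguity in (\ref{cy}). For these O-planes the integral charge is still localized on the fixed locus, and the examples of section five show that this property is lost in general.

Some cases are not fully settled. For $n=7,8$, and for $n=6$ with $\tau=1$ or $\sigma=1$, equation (\ref{main}) holds and $\Theta$ is determined by the complex index (\ref{theta}). However, we have given no closed expression for $\mu$ in these cases if $K_V$ has torsion that is not killed by the prefactor. Our argument does not apply to $n=9,10$, where the two flat directions are not available.

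We have also restricted ourselves to smooth manifolds, and to $B$-fields described by a vector bundle, which excludes an $H$-flux that is non-trivial in real cohomology. The proof of (\ref{main}) uses only the external square, the Thom isomorphism and duality. We expect it to extend to orbifolds and to the general twistings of \cite{dfm}, but we have not carried this out.

\appendix
\section{Duality and Thom classes}

We first justify the duality statements used in the text. The theory $KO$ is Pontrjagin self-dual \cite{fms}. Precisely, the product
\begin{equation}
KO^j(\pt)\times KO^{-12-j}(\pt;\Q/\Z)\longrightarrow KO^{-12}(\pt;\Q/\Z)=\Q/\Z
\end{equation}
identifies $KO^j(\pt)\otimes\hat\Z$ with the character group of the second factor, where $\hat\Z$ is the profinite completion of $\Z$. The same holds for $K$ in any even total degree.

For an invariant open set of $Y$, the index $Z_A$ pairs classes with fibrewise compact support against compactly supported classes with $\Q/\Z$ coefficients. On an invariant convex ball, the Thom isomorphism reduces this pairing to the one for $KO$. On two balls exchanged by $\sigma$, it reduces to the one for $K$, followed by the isomorphism $r$ in degree $-12$. Now $Y$ has a finite cover by such sets, whose intersections are of the same two kinds. The Mayer-Vietoris sequence and the five lemma therefore give
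\begin{equation}
KR_V\otimes\hat\Z\cong\mathrm{Hom}\Big(\varinjlim_k KR_V(P_k^{12-n}),\,\Q/\Z\Big)
\end{equation}
The limit is taken along the maps $P_{kl}^m\to P_k^m$ that are the identity on the bottom cell. Since $KR_V$ is finitely generated, it injects into the left-hand side, and $\mu$ is unique.

The same argument applies to $K_V$, for any $m\ge2$ with $n+m$ even. A natural additive functional on the groups $K_V(P_k^m)$ is thus represented by a unique element of $K_V\otimes\hat\Z$. For the functional in (\ref{theta}), this element pairs with $K_V(S^m)$ to give ordinary integers. The integral pairing is unimodular modulo torsion, and completion does not change the torsion subgroup, so the element lies in $K_V$. This proves the existence of $\Theta_m$. Finally, the pairing identifies $K_V$ with the K-homology of $Y^V$. By the exact sequence of a pair, it identifies $\FF_s$ with the image of the K-homology of the Thom space over the $s$-skeleton. The properties of $\FF_s$ stated in section four follow.

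We turn to the fact used in section 3.3, namely that
\begin{equation}
\wK^*(S)\longrightarrow\wKO^*_{\Z_2}(S^{2\epsilon}\wedge S)\,,\qquad y\longmapsto r(uy)
\label{iso}
\end{equation}
is an isomorphism. This is a special case of Karoubi's description of the equivariant K-theory of representations \cite{kar}, and we include a direct proof.

For $z$ in the target, the complex Thom isomorphism gives $c(z)=u(y+\epsilon y')$ with unique $y$ and $y'$. Invariance under conjugation and $\bar u=-\epsilon u$ force $y'=-\bar y$. The assignment $z\mapsto y$ is a left inverse of (\ref{iso}), because $c\,r(uy)=u(y-\epsilon\bar y)$. Its kernel $\mathcal K$ is therefore complementary to the image of (\ref{iso}), and every $z\in\mathcal K$ has $c(z)=0$.

By the Bott exact sequence, in its equivariant form, the kernel of $c$ is the image of multiplication by the generator $\eta\in KO^{-1}(\pt)$. Thus $z=\eta z_1$. Since $\eta$ annihilates the image of $r$, we may choose $z_1\in\mathcal K$. Repeating this twice gives $z=\eta^3z_3$, which vanishes because $\eta^3=0$. Hence $\mathcal K=0$.

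\end{document}
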